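\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{pattern}{Forbidden~Pattern}

\begin{document}

\title{A Short Proof That Planar Graphs Need Four Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A book embedding places the vertices of a graph on a line and distributes the
edges over pages, each of which must be free of crossings. Four pages suffice
for every planar graph. In 2020, Yannakakis and, independently, Bekos, Kaufmann,
Klute, Pupyrev, Raftopoulou and Ueckerdt proved that three pages do not. The
former proof is a long analysis of a hierarchy of gadgets, and the latter relies
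on a SAT solver. We give a short proof that needs no computer and no external
result other than Ramsey's theorem. Its only gadget is a stellated bipyramid.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a \emph{book embedding} of a graph, the vertices are ordered along a line and
the edges are partitioned into \emph{pages}, so that edges with alternating
endpoints never share a page. The least possible number of pages is the
\emph{book thickness} of the graph. Bernhart and Kainen~\cite{BK79} showed that
two pages suffice exactly for the subgraphs of planar Hamiltonian graphs. Hence
a non-Hamiltonian triangulation, such as that of Goldner and Harary~\cite{GH75},
needs three. The upper bound for planar graphs went from nine~\cite{BS84} to
seven~\cite{Hea84} and finally to four~\cite{Yan89}.

Yannakakis announced a matching lower bound in 1986~\cite{Yan86}, but complete
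proofs appeared only in 2020. His own proof~\cite{Yan20} is carried out by hand.
It builds three gadgets on top of one another, studies their embeddings under
various restrictions, and then analyzes a large graph assembled from them. Bekos
et al.~\cite{BKKPRU20} gave two further proofs. One combines a case analysis
with two facts established by a SAT solver. The other is a SAT computation for a
graph with $275$ vertices. We are not aware of a later simplification.

\medskip\noindent\textbf{Our contribution.} We give a short and self-contained
proof of the lower bound.

\begin{theorem}[\cite{BKKPRU20,Yan20}]\label{thm:main}
Some planar graph has no book embedding with three pages.
\end{theorem}

\noindent Since every planar graph can be embedded in four pages~\cite{Yan89},
this determines the worst case.

\begin{corollary}
The largest book thickness of a planar graph is exactly four.
\end{corollary}

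The proof has two independent halves. The first shows that it is enough to rule
out embeddings in which all edges at one prescribed vertex lie on a single page.
The second rules out such embeddings of a stellated bipyramid by means of three
forbidden patterns.

Several ingredients come from earlier work. Both~\cite{BKKPRU20} and~\cite{Yan20}
use two poles with many common neighbors, and stellated faces between them. From
Bekos et al.\ we take the idea of attaching many copies of a gadget to the same
two vertices and keeping copies that are embedded alike; related Ramsey
arguments appear in~\cite{DEHMW22,HS23}. Their $275$-vertex graph also arranges
the common neighbors cyclically around two non-adjacent poles. Our Forbidden
Pattern~\ref{p:both} is a case of Lemma~1 of Yannakakis~\cite{Yan20}, which we
reprove. The idea of applying it again, with a stellation vertex as a pole,
comes from the proof of his Lemma~3.

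What is new is the reduction to a single vertex, and the observation that a
\emph{cycle} of common neighbors then forces four consecutive ones to appear in
their natural order. Yannakakis remarks that a stellated \emph{path} of common
neighbors can be embedded with each pole using one page, which is why he needs a
more intricate gadget. Closing the path into a cycle makes that gadget
unnecessary.

Section~\ref{sec:preliminaries} fixes the terminology and
Section~\ref{sec:graph} defines the graph. The two halves of the proof are in
Sections~\ref{ssec:idea} and~\ref{ssec:cases}. Section~\ref{sec:conclusions}
lists open questions.

\section{Preliminaries}
\label{sec:preliminaries}

We view a $3$-page book embedding as a placement of the vertices on a circle in
which the edges are chords colored blue, red or green, and crossing chords have
different colors. Cutting the circle at any point gives a linear order $\prec$.
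We write $[a,b]$ for a closed arc with ends $a$ and $b$, and $(a,b)$ for its
interior; the context specifies which of the two arcs is meant. A vertex is
\emph{monochromatic} if all its edges have the same color.

An edge $xy$ \emph{separates} two vertices $p,q\notin\{x,y\}$ if they lie on
different sides of the chord $xy$. Thus two edges cross precisely when one
separates the ends of the other.

\begin{lemma}\label{lem:sep}
Let $p$ and $q$ be neighbors of a vertex $P$. An edge that is not incident to
$P$ and separates $p$ from $q$ crosses $Pp$ or $Pq$.
\end{lemma}
\begin{proof}
One of $p$ and $q$ is on the side of the edge that does not contain $P$.
\end{proof}

\noindent We use Ramsey's theorem in the following form.

\begin{lemma}[Ramsey~\cite{Ram30}]\label{lem:ramsey}
For every $\ell$ there is an $N$ such that, whenever the pairs of elements of
$\{1,\dots,N\}$ are labeled with $\ell$ labels, there are three elements whose
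three pairs have the same label.
\end{lemma}

\section{The Basic Graph Structure}
\label{sec:graph}

To \emph{stellate} a triangular face $xyz$ is to insert into it a new vertex,
denoted by $s(x,y,z)$, adjacent to $x$, $y$ and $z$. Take a cycle $C$ of length
$50$, whose vertices we call \emph{terminals}. Add a vertex $A$ inside $C$ and a
vertex $B$ outside $C$, called the \emph{poles}, and join both to all terminals.
Now perform three rounds of stellation, each applied to all current faces. The
result is our gadget $W$. Since $W$ is a triangulation, the graph $W-A$ is
connected, and so is the subgraph induced by the neighbors of $A$. We prove the
following in Section~\ref{ssec:cases}.

\begin{proposition}\label{prop:W}
The pole $A$ is not monochromatic in any $3$-page book embedding of $W$.
\end{proposition}

Let $W'$ be a second copy of $W$, with $A'$ in the role of $A$. Form $H$ by
identifying a terminal of $W$ with a terminal of $W'$, and call the resulting
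vertex $t$. The final graph $G$ consists of $N$ copies $H_1,\dots,H_N$ of $H$
that share $A$ and $A'$ and are otherwise disjoint. The number $N$ is chosen in
Section~\ref{ssec:idea}.

Drawing $W$ and $W'$ with the edges $At$ and $A't$ on their outer faces gives a
plane drawing of $H$ with $A$ and $A'$ on the outer face. The copies of $H$ can
therefore be drawn side by side, and $G$ is planar.

\section{A Combinatorial Proof}
\label{sec:combinatorial}

\subsection{The Idea}
\label{ssec:idea}

Suppose that $G$ has a $3$-page book embedding, with linear order $\prec$. We
derive an embedding of $H$ in which $A$ or $A'$ is monochromatic. Its
restriction to $W$ or $W'$ contradicts Proposition~\ref{prop:W}, and
Theorem~\ref{thm:main} follows.

For a vertex $x$ of $H$, let $x_i$ be its copy in $H_i$; in particular $A_i=A$
and $A'_i=A'$. Label each pair $i<j$ by the order and the edge coloring induced
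on $H_i\cup H_j$, regarded as the union of a first and a second copy of $H$. The
number of possible labels depends only on $H$, and we choose $N$ accordingly by
Lemma~\ref{lem:ramsey}. We obtain three copies, renamed $H_1,H_2,H_3$, with the
following properties.
\begin{itemize}
\item[(H1)] The three copies of an edge of $H$ have the same color, which we call
the color of that edge.
\item[(H2)] For $i,j\in\{1,2,3\}$, whether $x_i\prec y_j$ holds depends only on
$x$, on $y$, and on which of $i<j$, $i=j$, $i>j$ is true.
\end{itemize}
Write $x\ll y$ if $x_i\prec y_j$ for all $i,j\in\{1,2,3\}$. Then
\begin{equation}\label{eq:ll}
x_1\prec y_2 \text{ and } x_2\prec y_1 \quad\Longrightarrow\quad x\ll y .
\end{equation}
Indeed, (H2) covers the cases $i\neq j$. It also covers $i=j$, because
$x_1\preceq x_2\prec y_1$ or $x_2\preceq x_1\prec y_2$.

If $x\ll z$ and $y$ is any vertex, then $y_2$ follows both $x_1$ and $x_3$, or
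precedes both $z_1$ and $z_3$. By (H2) and~\eqref{eq:ll}, this gives $x\ll y$ or
$y\ll z$. Hence being incomparable under the partial order $\ll$ is an
equivalence relation, and its classes are linearly ordered by $\ll$. We call
these classes \emph{blocks}. Thus, within $H_1\cup H_2\cup H_3$, different
blocks occupy disjoint arcs. By (H2), both $\{A\}$ and $\{A'\}$ are blocks; we
call the others \emph{ordinary}. Two different blocks are \emph{adjacent} if an
edge of $H$ joins them.

\begin{lemma}\label{lem:blocks}
Two edges that join an ordinary block $X$ to two different other blocks have
different colors. Hence $X$ is adjacent to at most three blocks, and if there
are three, then the edges from $X$ to each of them have a single color.
\end{lemma}
\begin{proof}
Let the edges be $xp$ and $yq$, where $x,y\in X$ and possibly $x=y$. As $x$ and
$y$ are incomparable, \eqref{eq:ll} shows that $x_1\prec y_2$ if and only if
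$y_1\prec x_2$. Compare the pair of chords $x_1p_1,\,y_2q_2$ with the pair
$x_2p_2,\,y_1q_1$. The ends in the arc of $X$ come in opposite orders in the two
pairs, while the other ends stay in the disjoint arcs of the blocks of $p$ and
$q$. So one of the two pairs crosses, and the claim follows from (H1).
\end{proof}

Now consider $H$ with the embedding of $H_1$, and assume that neither $A$ nor
$A'$ is monochromatic. The block $X$ containing $t$ is adjacent to $\{A\}$ and
$\{A'\}$. If it were adjacent to nothing else, it would contain all of the
connected graph $H-\{A,A'\}$. Then $A$ and $A'$ would use disjoint sets of
colors by Lemma~\ref{lem:blocks}, and one of them would be monochromatic. So $X$
is adjacent to exactly one more block $Y$. We may assume that the edges from $X$
to $A$, to $A'$ and to $Y$ are blue, red and green, respectively.

Since $A$ is not monochromatic, it has a neighbor outside $X$. Its neighbors
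induce a connected subgraph that contains $t$ and avoids $A'$, so one of them
lies in $Y$. In the same way, $A'$ has a neighbor in $Y$. By
Lemma~\ref{lem:blocks}, the blocks adjacent to $Y$ are exactly $X$, $\{A\}$ and
$\{A'\}$, each with its own color. By connectivity, $X\cup Y$ is the whole
vertex set of $H-\{A,A'\}$. As $A$ is not monochromatic, the edges from $Y$ to
$A$ are red, and so those from $Y$ to $A'$ are blue.

The blocks $X$ and $Y$ lie on different arcs between $A$ and $A'$. Otherwise the
circular order is $A,X,Y,A'$ and two red edges cross, or it is $A,Y,X,A'$ and
two blue edges cross. Every blue or red edge lies within $X\cup\{A,A'\}$ or
within $Y\cup\{A,A'\}$, and an edge of the first kind cannot cross one of the
second. We may therefore \emph{exchange blue and red on all edges with an end in
$Y$}. The result is a $3$-page book embedding of $H$ in which all edges at $A$
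are blue, as required.

\subsection{Case analysis}
\label{ssec:cases}

It remains to prove Proposition~\ref{prop:W}. Suppose that $W$ has a $3$-page
book embedding in which all edges at $A$ are blue. By Lemma~\ref{lem:sep},
\begin{equation}\tag{$*$}\label{eq:star}
\text{an edge not incident to $A$ that separates two neighbors of $A$ is red or green.}
\end{equation}
We exclude three patterns and then show that one of them must occur.

In the first pattern, $Pab$ and $Qab$ are triangles of $W$ with disjoint
interiors, each of which was a face just before the first or the second round of
stellation.

\begin{pattern}[cf.\ {\cite[Lemma~1]{Yan20}}]\label{p:both}
An arc $[a,b]$ contains $s(P,a,b)$ and $s(Q,a,b)$, but neither $P$ nor $Q$. All
edges from $P$ to $[a,b]$ have one color, and all edges from $Q$ to $[a,b]$ have
a second color.
\end{pattern}
\begin{proof}
Let $p=s(P,a,b)$ and $q=s(Q,a,b)$. By symmetry, the order along the arc is
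$a,p,q,b$. The edge $ab$ crosses $Pp$ and $Qq$, so it has the third color. An
edge from $(a,b)$ to a vertex outside $[a,b]$ other than $P$ and $Q$ would cross
$ab$ and, by Lemma~\ref{lem:sep}, edges of both other colors. Hence
$p'=s(P,p,b)$ and $q'=s(Q,q,a)$ lie in $(a,b)$.

Let $q^*$ be whichever of $q,q'$ is farther from $a$ along the arc. The edge
$aq^*$ crosses $Pp$ and one of $Qq,Qq'$, so it has the third color. Likewise, if
$p^*$ is whichever of $p,p'$ is farther from $b$, then $p^*b$ has the third
color. But the order is $a,p^*,q^*,b$, so these two edges cross.
\end{proof}

\begin{pattern}\label{p:path}
The vertices of a path $t_1t_2t_3t_4$ of $C$ appear in this order along an arc
$[t_1,t_4]$ that contains neither pole, and all edges from $B$ to this arc are
red.
\end{pattern}
\begin{proof}
All arcs in this proof are subarcs of $[t_1,t_4]$. By Lemma~\ref{lem:sep}, an
edge that avoids the poles and separates two of $t_1,\dots,t_4$ is green. By
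Forbidden Pattern~\ref{p:both}, for each $i\in\{1,2,3\}$ one of
$s(A,t_i,t_{i+1})$ and $s(B,t_i,t_{i+1})$ lies outside $[t_i,t_{i+1}]$.

Call a common neighbor of $t_2$ and $t_3$ \emph{exterior} if it is not a pole
and lies outside $[t_2,t_3]$. Such a vertex is not a terminal. Suppose that an
exterior vertex $x$ lies in $(t_1,t_2)$. Then $xt_3$ is green. Choose
$y\in\{s(A,t_1,t_2),s(B,t_1,t_2)\}$ outside $[t_1,t_2]$. If $y\in(t_2,t_3)$,
then $t_1y$ separates $t_2$ from $t_3$. Otherwise $yt_2$ separates $t_1$ from
$t_3$. In either case we have found a green edge that crosses $xt_3$, which is
impossible. Symmetrically, no exterior vertex lies in $(t_3,t_4)$.

So every exterior vertex lies outside $[t_1,t_4]$. Its edges to $[t_2,t_3]$
separate $t_1$ from $t_4$ and are therefore green. There cannot be two exterior
vertices, since two of their four edges to $t_2$ and $t_3$ would cross. Hence
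there is exactly one, and it is $c=s(P,t_2,t_3)$ for one of the poles $P$. Let
$Q$ be the other pole. Then $s(c,t_2,t_3)$ and $s(Q,t_2,t_3)$ both lie in
$[t_2,t_3]$, so the triangles $ct_2t_3$ and $Qt_2t_3$ form Forbidden
Pattern~\ref{p:both}.
\end{proof}

From now on, cut the circle so that $B$ is the first vertex of $\prec$. Arcs are
now intervals of $\prec$. An edge $xy$ \emph{covers} the vertices strictly
between $x$ and $y$. Note that an edge not incident to $B$ crosses $Bv$ exactly
when it covers $v$.

\begin{pattern}\label{p:cross}
Three edges $ab$, $wu$ and $u'w'$ of $C$ satisfy $w\prec a\prec u\prec b$ and
$a\prec u'\prec b\prec w'$, where possibly $u=u'$.
\end{pattern}
\begin{proof}
By~\eqref{eq:star}, we may assume that $ab$ is green and that $wu$ and $u'w'$
are red. Again by~\eqref{eq:star}, an edge not incident to $A$ is red if it
crosses $ab$, and green if it crosses $wu$ or $u'w'$. In particular, $Ba$ and
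$Bb$ are green.

Let $z=s(B,a,b)$ and $x=s(a,b,z)$. If $z\prec a$, then $zb$ crosses $u'w'$, so
it is green, and yet it crosses $Ba$. Symmetrically, $b\prec z$ is impossible.
Thus $z\in(a,b)$, and the same argument gives $x\in(a,b)$. The edge $Bz$ is red,
so it crosses neither $wu$ nor $u'w'$. This means that $u\prec z\prec u'$, and
therefore $az$ and $zb$ are green. If $x\prec z$, then $xb$ crosses $u'w'$, so
it is green, and yet it crosses $az$. The case $z\prec x$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Let $r_1\prec\dots\prec r_{50}$ be the terminals. For $1<j<50$, the path $C-r_j$
contains $r_1$ and $r_{50}$, so some edge of $C$ covers $r_j$.

\medskip\noindent\textbf{Step 1: a long edge.} We find a red or green edge $e$
that covers at least $24$ terminals and joins a terminal to another neighbor of
$A$.

Among the edges of $C$ that cover $r_{25}$, let $ab$, with $a\prec b$, cover the
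most terminals. If $a\neq r_1$, then an edge $wu$ of $C$ covers $a$, and
$w\prec a\prec u\prec b$ by the choice of $ab$. The symmetric statement holds if
$b\neq r_{50}$. By Forbidden Pattern~\ref{p:cross}, it follows that $a=r_1$ or
$b=r_{50}$, so $ab$ covers at least $24$ terminals. If $ab$ is not blue, take
$e=ab$. If $ab$ is blue, then by~\eqref{eq:star} it covers all neighbors of $A$
other than $a$ and $b$. These include $c=s(A,a,b)$ and $48$ terminals. One of
$ac$ and $cb$ then covers at least $24$ terminals and separates them from $b$ or
$a$, respectively. By~\eqref{eq:star} it is not blue, and we take it as $e$.

\medskip\noindent\textbf{Step 2: the terminals under the long edge.} Assume that
$e$ is green, and let $u_1\prec\dots\prec u_m$ be the terminals that it covers.
By~\eqref{eq:star}, every edge that crosses $e$ and is not incident to $A$ is
red. In particular, all edges from $B$ to vertices covered by $e$ are red. So no
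edge of $C$ that covers some $u_j$ is red. This has two consequences.
\begin{itemize}
\item[(i)] If $1<j<m$, then no edge of $C$ at $u_j$ crosses $e$. Such an edge
would be red and would cover $u_1$ or $u_m$.
\item[(ii)] No edge $f=u_iu_j$ of $C$ has $j\geq i+2$. Otherwise the path
$C-\{u_i,u_j\}$ contains both $u_{i+1}$ and an end of $e$, so one of its edges,
say $g$, crosses $f$. Neither $f$ nor $g$ is blue, by~\eqref{eq:star}. Neither
is red, since $f$ covers $u_{i+1}$ and $g$ covers $u_i$ or $u_j$. So two green
edges cross.
\end{itemize}
Hence, for $1<j<m$, the two neighbors of $u_j$ on $C$ are $u_{j-1}$ and
$u_{j+1}$, unless one of them is an end of $e$. There are at most four such
exceptional vertices $u_j$. Split $u_1,\dots,u_{24}$ into six groups of four
consecutive vertices. At most four groups contain an exceptional vertex, and at
most one spans an interval containing $A$. A remaining group forms Forbidden
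Pattern~\ref{p:path}, a contradiction.
\end{proof}

\noindent This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
\label{sec:conclusions}

We have derived the lower bound of four pages from one application of Ramsey's
theorem and three forbidden patterns in a stellated bipyramid. The price of the
short argument is the size of the example. The gadget $W$ has only $1352$
vertices, but $N$ is a huge Ramsey number, so $G$ is far larger than the
$275$-vertex graph of~\cite{BKKPRU20}. This leaves two questions.

\begin{enumerate}
\item Does a small number of copies of $H$ already force four pages, and is
there an equally short proof of this?
\item The argument of Section~\ref{ssec:idea} applies to any triangulation with
a vertex that is monochromatic in none of its $3$-page book embeddings. We have
not optimized the length of $C$. What is the smallest triangulation with such a
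vertex?
\end{enumerate}

\end{document}
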